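\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{remas}[subsection]{Remarks}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\Q{\mathbb Q}\def\A{\mathbb A}
\def\Ql{\overline{\mathbb Q}_\ell}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cH{\mathcal H}
\def\cI{\mathcal I}\def\cO{\mathcal O}\def\cP{\mathcal P}\def\cR{\mathcal R}
\def\cS{\mathcal S}\def\cT{\mathcal T}\def\cX{\mathcal X}
\def\Eis{\operatorname{Eis}}\def\conv{\operatorname{conv}}\def\Fr{\operatorname{Fr}}

\begin{document}

\title{The global Langlands correspondence\\ for Kac-Moody groups over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
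Let $G$ be a split Kac-Moody group over a global function field. The spherical Hecke algebras of Gaussent and Rousseau act on automorphic forms of $G$ with values in a complete non-archimedean field. We determine all their non-degenerate eigenspaces, for every generalized Cartan matrix and every level: each one is isomorphic to an eigenspace induced from a canonical reductive Levi subgroup. For $\ell$-adic coefficients we deduce that the Hecke eigenvalues of an eigenform come from a homomorphism of the Weil group into the dual Kac-Moody group. This extends the theorem of V. Lafforgue to Kac-Moody groups. For the loop group of $GL_n$, and for many groups of indefinite type, we also prove the converse and obtain a bijection.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $G$ be a split reductive group over a global field $F$ of characteristic $p$. At almost every place $v$, the Satake isomorphism turns the Hecke eigenvalues of an automorphic eigenform into a semisimple conjugacy class $s_v$ of the dual group $G^\vee$. The Langlands correspondence asserts that a single homomorphism from the Weil group of $F$ to $G^\vee$ produces all these classes from Frobenius elements. This was proved, with its converse, by Vladimir Drinfeld for $GL_2$ \cite{D80} and by Laurent Lafforgue for $GL_n$ \cite{L02}. Vincent Lafforgue constructed the homomorphism for every reductive group \cite{L18}.

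For Kac-Moody groups the local ingredient is available. The spherical Hecke algebra and its Satake isomorphism are due to Alexander Braverman and David Kazhdan in the untwisted affine case \cite{BK11}, and to St\'ephane Gaussent and Guy Rousseau in general \cite{GR14}. A geometric version for affine groups is in \cite{BV25}. These algebras were introduced with a theory of automorphic forms in view, see \cite{BK13}. The global work so far is mostly about Eisenstein series, on loop groups \cite{G06,Ka00,LL14,GMP} and on more general groups \cite{CGLLM,CLL,LLO}. It constructs particular automorphic functions and studies their convergence. To our knowledge, it was not known for any group of infinite type which systems of Hecke eigenvalues occur, or whether they all obey a reciprocity law. We treat these questions here.

A Hecke operator is now an infinite sum, so the coefficients must carry a topology. We take them in a complete non-archimedean field $E$, for instance a finite extension of $\Q_\ell$ or a field of formal Laurent series. As in the papers above, automorphic forms live on the part of $G(F)\backslash G(\A)$ that lies over the open Tits cone $\cT^\circ$. We impose the usual condition of moderate growth. An eigenform is called \emph{non-degenerate} if some Hecke operator indexed by a coweight in $\cT^\circ$ does not kill it. On the Galois side we use \emph{positive} parameters. These take values in a reductive Levi subgroup of $G^\vee$, and the Satake transforms converge at their Frobenius classes. For $\ell$-adic coefficients with $\ell\ne p$ we prove the following (Theorem \ref{langlands}).

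\begin{itemize}
\item For every $G$ and every level, the eigenvalues of a non-degenerate eigenform come from a positive parameter.
\item A positive parameter is automorphic for $G$ if, and only if, it is automorphic for the reductive Levi subgroup determined by its slope. In level one the two eigenspaces have the same finite dimension.
\item For the loop group of $GL_n$, the systems of eigenvalues correspond bijectively to the positive parameters. The same holds, with a suitable root datum, for every generalized Cartan matrix whose subdiagrams of finite type are all of type $A$.
\end{itemize}

The facts we take from \cite{GR14} are collected in \S\ref{s1}, and automorphic forms are defined in \S\ref{s2}. The growth of a form is measured by a dominant weight $\lambda$ with finite stabilizer $W_J$. In \S\ref{s3} we show that a certain Hecke operator $\Omega$ has a leading term which pushes every point into the cusp attached to $J$. It follows that Eisenstein series identify the part of the automorphic space on which $\Omega$ is invertible with a space induced from the Levi subgroup $L_J$. In \S\ref{s4} we show that every non-degenerate eigenform belongs to such a part, for a unique $\lambda$ that can be read off from its eigenvalues. This determines the eigenspaces for any $E$ (Theorem \ref{eigen}). The theorems of L. and V. Lafforgue, applied to $L_J$, enter only in \S\ref{s5}.

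Several ideas come from elsewhere. Section \ref{s3} is modelled on Hida's ordinary parts \cite{Hi86}, with $\Omega$ in the role of $U_p$. The use of Hecke operators to climb out of a cusp goes back to Drinfeld and appears in Xue's finiteness theorem \cite{X20}. Lemma \ref{reduction} adapts Harder's reduction theory \cite{Ha74} and Langlands' projection onto the dominant chamber. Fixators of finite subsets of the hovel were used by H\'ebert to put topologies on $G$ \cite{He}.

We do not treat number fields, or coefficients in $\mathbb C$ with its usual absolute value. When $L_J$ is not of the type covered by \cite{L02}, the converse direction is only reduced to the same question for $L_J$.

\section{General framework}\label{s1}

\subsection{Root data}\label{roots}
We fix dual lattices $X,Y$ and finite free families $(\alpha_i)_{i\in I}$ in $X$ and $(\alpha_i^\vee)_{i\in I}$ in $Y$ such that $(\alpha_j(\alpha_i^\vee))$ is a generalized Cartan matrix. It need not be symmetrizable, and finite type is allowed. Put $V=Y\otimes\R$. Let $W$ be the Weyl group, $s_i$ its simple reflections, $\Phi^+$ the set of positive real roots and $Y^{++}$ the set of dominant elements of $Y$. We write $\nu\le\mu$ (resp. $\nu\le_\R\mu$) if $\mu-\nu$ is a combination of the $\alpha_i^\vee$ with non-negative integral (resp. real) coefficients. The sum of these coefficients is the height of $\mu-\nu$. We order $V^*$ in the same way, using the $\alpha_i$.

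For $J\subset I$ we have the group $W_J$, the root system $\Phi_J$ and the coroot lattice $Q_J^\vee$. We call $J$ \emph{spherical} if $W_J$ is finite. Then $\rho_J$ and $\rho_J^\vee$ are the half sums of its positive roots and coroots. For $\mu$ dominant in $V$ or $V^*$, put $J(\mu)=\{i\mid s_i\mu=\mu\}$. The Tits cone $\cT$ is the convex cone of conjugates of dominant elements of $V$. Its interior $\cT^\circ$ is obtained by asking $J(\mu)$ to be spherical. We set
$$\cP=\{\lambda\in V^*\mid\lambda\text{ is dominant and }J(\lambda)\text{ is spherical}\}.$$
For $\lambda\in\cP$, let $\varepsilon(\lambda)>0$ be a lower bound for the $\lambda(\alpha_i^\vee)$ with $i\notin J(\lambda)$. We also choose $\xi_i\in Y$ with $\alpha_i(\xi_i)>0$ and $\alpha_j(\xi_i)=0$ for $j\ne i$.

We use the following facts and their duals.
\begin{itemize}
\item[(R1)] If $\zeta\le_\R\nu$ and $\alpha_j(\zeta)<\alpha_j(\nu)$ for all $j\in J$, then $J$ is spherical.
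\item[(R2)] If $J$ is spherical, $z\in Q_J^\vee\otimes\R$ and $\alpha_j(z)\ge0$ for all $j\in J$, then $0\le_\R z$.
\item[(R3)] If $\lambda\in\cP$ and $\mu\in Y$, then $\lambda(\nu)\to-\infty$ as $\nu$ runs through the $J(\lambda)$-dominant elements with $\nu\le\mu$.
\end{itemize}
The first two follow from \cite[4.3]{K90}; for (R1), consider the part of $\nu-\zeta$ supported on $J$. For (R3), put $J=J(\lambda)$. Then $\lambda(\nu)\le(\lambda+\delta\rho_J)(\nu)$, and $\lambda+\delta\rho_J$ is strictly dominant for small $\delta>0$.

\subsection{The group}\label{group}
Let $G$ be the Kac-Moody functor of Tits attached to these data \cite{T87,Re02}. Over a field $k$, the group $G(k)$ is generated by a torus $T(k)=Y\otimes k^\times$ and root subgroups $x_\alpha(k)$. It has the subgroups $U^\pm$, $B=TU^+$ and $P_J=BW_JB$, and the Bruhat decomposition. For $J$ spherical one has $P_J=L_J\ltimes U_J$. Here $L_J$ is the split reductive group with torus $T$ and roots $\Phi_J$, and $U_J$ is the normal closure in $U^+$ of the root subgroups indexed by $\Phi^+\setminus\Phi_J$ \cite[6.2]{Re02}.

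A \emph{word} is a finite product $\omega(a)$ of factors $x_\beta(\pm a_r)$, in which each variable $a_r$ belongs to a single root $\beta$. It may be evaluated over any field. A \emph{$J$-word} is a product of words $\omega'(a)x_\alpha(a_r)\omega'(a)^{-1}$, where $\omega'$ involves only positive roots and $\alpha\in\Phi^+\setminus\Phi_J$. The values of the $J$-words over $k$ are the elements of $U_J(k)$.

\subsection{The local theory}\label{local}
Let $F$ be a function field in one variable with field of constants $\mathbb F_q$, of characteristic $p$. A place $v$ has a completion $F_v$, a ring of integers $\cO_v$, a uniformizer $\varpi$, a degree $d_v$ and a residue field with $q_v=q^{d_v}$ elements. Let $K_v\subset G(F_v)$ be the fixator of the origin $o$ of the hovel. It contains all $x_\alpha(\cO_v)$, and $K_v\cap T(F_v)=T(\cO_v)$. Put $\cI_v=G(F_v)/K_v$ and $t_\nu=\nu(\varpi)^{-1}$ for $\nu\in Y$. For $\mu\in Y^{++}$ and $x=go$, put $\Gamma_\mu(x)=gK_vt_\mu o$.

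The following results are in \cite[2.2, 2.4--2.6, \S5]{GR14}. They are stated there for $U^-$; the Chevalley involution \cite[3.5]{GR14} preserves $K_v$ and transports them to $U^+$.
\begin{itemize}
\item[(S1)] Every $x\in\cI_v$ may be written $ut_\nu o$ with $u\in U^+$ and a unique $\nu=H_v(x)\in Y$. There is a similar expression with $U^-$.
\item[(S2)] The number $n_\mu(\nu)$ of $y\in\Gamma_\mu(x)$ with $H_v(y)=H_v(x)+\nu$ is finite and independent of $x$. It is $1$ for $\nu=\mu$. It is $0$ unless $\nu\le\mu$ and $\nu\in\conv(W\mu)$.
\item[(S3)] Given $x,z,\mu,\mu'$, there are finitely many $y\in\Gamma_\mu(x)$ with $z\in\Gamma_{\mu'}(y)$. These numbers are the structure constants of the spherical Hecke algebra $\cH_v$ in its topological basis $(c_\mu)$. This algebra is commutative, and $c_\mu c_{\mu'}$ involves only coweights $\le\mu+\mu'$.
\item[(S4)] Let $\rho\in X\otimes\Q$ satisfy $\rho(\alpha_i^\vee)=1$ for all $i$. The Satake isomorphism sends $c_\mu$ to the $W$-invariant series $\cS(c_\mu)=\sum_\nu q_v^{\rho(\nu)}n_\mu(\nu)e^\nu$.
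\end{itemize}

We call a subgroup $K'\subset K_v$ \emph{open} if each point of $G(F_v)/K'$ is fixed by a neighbourhood of $1$ in $T(F_v)$ and in each root subgroup. In that case $a\mapsto\omega(a)x$ is locally constant, for every word $\omega$ and every $x\in G(F_v)/K'$.

\begin{lemm}\label{open}
The group $K_v$ is open. So is the fixator of any finite subset of $\cI_v$ containing $o$.
\end{lemm}
\begin{proof}
Let $y=ut_\nu o$ with $u\in U^+$, and let $\zeta\in Y$ be strictly dominant. As $u$ is a finite product of root elements, it fixes $z=t_{\nu+n\zeta}o$ for $n$ large. Hence $z\in\Gamma_{n\zeta}(y)$. Using $U^-$, we find in the same way $x\in T(F_v)o$ and $n'$ with $y\in\Gamma_{n'\zeta}(x)$.

For $r$ large, $T(\cO_v)x_\alpha(\varpi^r\cO_v)$ fixes $x$ and $z$. By (S3) the orbit of $y$ under this group is finite. The set $M$ of $a\in\varpi^r\cO_v$ such that $x_\alpha(a)$ acts trivially on the orbit is a subgroup of finite index. Conjugation by $\alpha^\vee(\cO_v^\times)$ shows that $M$ is stable under multiplication by squares of units. Every element of $1+\varpi^2\mathbb F_p[[\varpi^2]]$ is such a square, also when $p=2$. So $\varpi^r\cO_v/M$ is a finite $\mathbb F_p[[\varpi^2]]$-module. It is killed by a power of $\varpi^2$, and $M$ is open.

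Thus words act in a locally constant way on $\cI_v$. For $t\in T(\cO_v)$ we have $ty=(tut^{-1})t_\nu o$, which equals $y$ for $t$ close to $1$. The second assertion follows.
\end{proof}

For $\mu\in Y^{++}$, let $\tau_\mu x$ be the unique $y\in\Gamma_\mu(x)$ with $H_v(y)=H_v(x)+\mu$. For $b\in B(F_v)$ we have $\tau_\mu(bo)=bt_\mu o$. So $\tau_\mu$ is onto, and $\tau_\mu\tau_{\mu'}=\tau_{\mu+\mu'}$.

\begin{lemm}\label{tau}
Let $\mu\in Y^{++}$ and $J=J(\mu)$.

a) The map $\tau_\mu$ commutes with $P_J(F_v)$.

b) If $y\in\Gamma_\mu(x)$ and $y\ne\tau_\mu x$, then $H_v(y)\le H_v(x)+\mu-\alpha_i^\vee$ for some $i\notin J$.

c) Suppose $J$ spherical. If $u\in U_J(F_v)$ and $x\in\cI_v$, then $u$ fixes $\tau_\mu^nx$ for $n$ large.

d) For $J$ spherical, $m\mapsto mo$ induces a bijection $L_J(F_v)/L_J(\cO_v)\to U_J(F_v)\backslash\cI_v$.
\end{lemm}
\begin{proof}
a) The group $P_J$ is generated by the $P_{\{j\}}$ with $j\in J$. By the Iwasawa decomposition in rank one, any $g\in P_J(F_v)$ is therefore a product $bk$, with $b\in B$ and $k$ in the group generated by the $x_{\pm\alpha_j}(\cO_v)$, $j\in J$. As $k$ commutes with $t_\mu$, we get $\tau_\mu(go)=gt_\mu o$.

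b) If $w\mu\ne\mu$, then $\mu-w\mu$ has a positive coefficient at some $i\notin J$. So the same holds for $\mu-\nu$ whenever $\nu\in\conv(W\mu)\setminus\{\mu\}$. Apply (S2).

c) By a) we may take $x=o$. Write $u=\omega(a)$ for a $J$-word $\omega$. Conjugation by $t_\mu^{-n}$ multiplies a variable belonging to $\beta$ by $\varpi^{n\beta(\mu)}$. In the limit the variables belonging to roots outside $\Phi_J$ vanish, and the word takes the value $1$. By Lemma \ref{open}, $t_\mu^{-n}ut_\mu^n$ fixes $o$ for $n$ large.

d) The map is onto by (S1). Suppose $m'o=umo$ with $u\in U_J$. Applying $\tau_\mu^n$ and c) gives $m't_\mu^no=mt_\mu^no$. As $t_\mu$ is central in $L_J$, we get $m^{-1}m'\in K_v\cap L_J(F_v)$. This group is $L_J(\cO_v)$, by the Cartan decomposition of $L_J(F_v)$.
\end{proof}

\section{Automorphic forms}\label{s2}

\subsection{Heights}\label{heights}
Let $G(\A)$ be the restricted product of the $G(F_v)$ with respect to the $K_v$. It contains $G(F)$. Fix a finite set $S$ of places. A \emph{level} is a product $K'=\prod K'_v$, with $K'_v\subset K_v$ open and $K'_v=K_v$ for $v\notin S$. Put
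$$\cX=G(\A)/K',\qquad H(x)=\sum_vd_vH_v(x_v)\in Y.$$
By the product formula, $H$ is invariant under $B(F)$. For $v\notin S$, we write $\Gamma_{v,\mu}$ and $\tau_{v,\mu}$ for $\Gamma_\mu$ and $\tau_\mu$ acting on the $v$-component of $\cX$.

The cosets $C=B(F)\gamma$ in $G(F)$ are the chambers of a building, and the cosets $P_J(F)\gamma$ are its $J$-residues. The chamber $B\gamma'$ is in \emph{position} $w$ relative to $B\gamma$ if $\gamma'\in BwB\gamma$. Each $x\in\cX$ defines a function on chambers, $H_x(B\gamma)=H(\gamma x)$. Part a) of the next lemma is a familiar estimate, compare \cite{GMP,CLL}.

\begin{lemm}\label{rankone}
a) If $C'$ is in position $w$ relative to $C$, then
$$H_x(C')=wH_x(C)-\sum_{\beta\in\Phi^+,\ w^{-1}\beta<0}t_\beta\,\beta^\vee\qquad\text{with }t_\beta\in\Z_{\ge0}.$$
In particular $H_x(C')\le wH_x(C)$. For given $x,C,w$, the $t_\beta$ may be chosen so that each family $(t_\beta)$ occurs for only finitely many $C'$.

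b) There is an integer $b>0$, depending only on $F$, with this property: if $\alpha_i(H_x(C))<-b$, then $H_x(C')-H_x(C)$ is a positive multiple of $\alpha_i^\vee$ for some chamber $C'$.
\end{lemm}
\begin{proof}
Consider the $\{i\}$-residue of $B\gamma$. Write $\gamma x=umkK'$ with $u\in U_{\{i\}}(\A)$, $m\in L_{\{i\}}(\A)$ and $k\in\prod K_v$. The image of $m$ in $PGL_2(\A)$ is represented by a rank two vector bundle $\mathcal E$ on the curve. The chambers $C$ of the residue correspond to the line subbundles $\mathcal L$ of $\mathcal E$, and
$$\alpha_i(H_x(C))=2\deg\mathcal L-\deg\mathcal E,\qquad H_x(C')-H_x(C)=(\deg\mathcal L'-\deg\mathcal L)\,\alpha_i^\vee.$$
So $H_x(C')=s_iH_x(C)-t\alpha_i^\vee$ with $t=\deg\mathcal E-\deg\mathcal L-\deg\mathcal L'$. If $C'\ne C$, then $\mathcal L\oplus\mathcal L'$ injects into $\mathcal E$ and $t\ge0$. There are finitely many $\mathcal L'$ of each degree. We obtain a) by following the gallery from $C$ to $C'$ whose type is a fixed reduced expression of $w$. By Riemann-Roch, some $\mathcal L'$ has $2\deg\mathcal L'-\deg\mathcal E\ge-b$, with $b$ depending only on the genus. This gives b).
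\end{proof}

\subsection{The positive part}
We set
$$\cX^+=\{x\in\cX\mid H_x(C)\in\cT^\circ\text{ for some chamber }C\}.$$
This is the whole of $\cX$ in finite type. For $\lambda\in\cP$ and $J=J(\lambda)$, put
$$|x|_\lambda=e^{\lambda(H(x))},\qquad\|x\|_\lambda=\sup_{\gamma\in G(F)}|\gamma x|_\lambda.$$
By Lemma \ref{rankone}, $H_x$ is constant modulo $Q_J^\vee$ on each $J$-residue. So $|\cdot|_\lambda$ is invariant under $P_J(F)$.

\begin{lemm}\label{finite}
Let $\lambda\in\cP$, $J=J(\lambda)$, $v\notin S$ and $\mu\in Y^{++}$.

a) For $x\in\cX$ and $y\in\Gamma_{v,\mu}(x)$ one has $|y|_\lambda\le e^{d_v\lambda(\mu)}|x|_\lambda$. Moreover $|y|_\lambda\to0$ as $y$ runs through $\Gamma_{v,\mu}(x)$.

b) For $x\in\cX^+$ one has $|\gamma x|_\lambda\to0$ as $\gamma$ runs through $P_J(F)\backslash G(F)$.

c) For $x\in\cX^+$ one has $\Gamma_{v,\mu}(x)\subset\cX^+$. Moreover $|\gamma y|_\lambda\to0$ as $(\gamma,y)$ runs through $(P_J(F)\backslash G(F))\times\Gamma_{v,\mu}(x)$.
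\end{lemm}
\begin{proof}
Part a) follows from (S2) and (R3), since the set of $\nu\le\mu$ in $\conv(W\mu)$ is $W_J$-stable.

For b), let $H_0=H_x(C_0)\in\cT^\circ$. Choose $\zeta\in V$ with all $\alpha_i(\zeta)$ equal to some $\delta>0$ and with $H_0-\zeta\in\cT$. Then $\lambda(w(H_0-\zeta))$ is bounded above on $W$. In a $J$-residue, take the chamber $C$ whose position $w$ relative to $C_0$ is minimal in $W_Jw$. The $\ell(w)$ positive roots $\beta$ with $w^{-1}\beta<0$ lie outside $\Phi_J$, so they satisfy $\lambda(\beta^\vee)\ge\varepsilon(\lambda)$. Also $\zeta-w\zeta=\delta\sum\beta^\vee$. Lemma \ref{rankone} now gives
$$\lambda(H_x(C))\le\text{const}-\varepsilon(\lambda)\Big(\delta\,\ell(w)+\sum t_\beta\Big).$$
A lower bound on the left side thus leaves finitely many $C$.

The first assertion of c) follows from (S2) and $\cT^\circ+\cT\subset\cT^\circ$. The second follows from a) and b).
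\end{proof}

From now on $E$ is a field, complete for a non-trivial non-archimedean absolute value. A family in $E$ which tends to $0$ can be summed in any order. For a function $f$ we put
$$(c_{v,\mu}f)(x)=\sum_{y\in\Gamma_{v,\mu}(x)}f(y)\qquad(v\notin S,\ \mu\in Y^{++}).$$

\begin{defi}\label{forms}
For $\lambda\in\cP$, let $\cA_\lambda$ be the Banach space of functions $f:G(F)\backslash\cX^+\to E$ with
$$\|f\|=\sup_x|f(x)|/\|x\|_\lambda<\infty.$$
An \emph{automorphic form} is an element of some $\cA_\lambda$. It is an \emph{eigenform} with eigenvalues $\chi$ if $c_{v,\mu}f=\chi_v(\mu)f$ for all $v\notin S$ and $\mu\in Y^{++}$. We write $\cA[\chi]$ for the set of these forms. The system $\chi$ is \emph{non-degenerate} if $\chi_v(\mu)\ne0$ for some $v\notin S$ and some $\mu\in Y^{++}\cap\cT^\circ$.
\end{defi}

By Lemma \ref{finite}, $c_{v,\mu}$ is an operator on $\cA_\lambda$ of norm at most $e^{d_v\lambda(\mu)}$. By (S3) and (R3), these operators multiply as the $c_\mu$ do in $\cH_v$. In particular they all commute.

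In finite type the bound on $f$ is ordinary moderate growth, and non-degeneracy is automatic. In infinite type some condition of this kind is needed. For a loop group with basic imaginary root $\delta$, a function supported where $\delta\circ H$ takes its least positive value is killed by every $c_{v,\mu}$ with $\mu\in\cT^\circ$.

\subsection{Eisenstein series}\label{eis}
Let $\lambda\in\cP$ and $J=J(\lambda)$. Let $\cB_\lambda$ be the Banach space of functions $\varphi:\cX\to E$ which are invariant under $P_J(F)$ and under all the $U_J(F_v)$, and which satisfy $\|\varphi\|=\sup|\varphi(x)|/|x|_\lambda<\infty$. This is the space induced from $L_J$. When $S=\emptyset$, Lemma \ref{tau}d identifies it with the space of functions on $L_J(F)\backslash L_J(\A)/\prod L_J(\cO_v)$ bounded by a multiple of $e^{\lambda\circ H}$.

By Lemma \ref{finite}, the $c_{v,\mu}$ act on $\cB_\lambda$ as they do on $\cA_\lambda$, and the series
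$$\Eis\varphi(x)=\sum_{\gamma\in P_J(F)\backslash G(F)}\varphi(\gamma x)\qquad(x\in\cX^+)$$
defines a map $\Eis:\cB_\lambda\to\cA_\lambda$ of norm at most $1$ which commutes with them.

\section{The ordinary part}\label{s3}

In this section we fix $\lambda\in\cP$ and $v\notin S$, and omit $\lambda$ from the norms. We put $J=J(\lambda)$, $d=d_v$ and
$$\xi=\sum_{i\notin J}\xi_i,\qquad\Omega=\prod_{i\notin J}c_{v,\xi_i},\qquad\tau=\tau_{v,\xi},\qquad\kappa=e^{d\lambda(\xi)},\qquad\theta=e^{-d\varepsilon(\lambda)}<1.$$
Note that $J(\xi)=J$, so $\xi\in\cT^\circ$.

\subsection{Chains}\label{chains}
The value $\Omega^nh(x)$ is a sum over chains of successive Hecke neighbours starting at $x$, and each chain contributes the value of $h$ at its end. For a residue $R=P_J(F)\gamma$, put $|x|_R=|\gamma x|$ and $\tau_Rx=\gamma^{-1}\tau\gamma x$. By Lemma \ref{tau}a these do not depend on $\gamma$. Let $R_0=P_J(F)$.

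The \emph{$R$-chain} is the chain all of whose steps are given by the maps $\gamma^{-1}\tau_{v,\xi_i}\gamma$. It ends at $\tau_R^nx$, and $|\tau_R^nx|_R=\kappa^n|x|_R$. By Lemma \ref{tau}b,
\begin{equation}\label{loss}
\text{any other chain ends at a point $y$ with }|y|_R\le\theta\kappa^n|x|_R.
\end{equation}

Modulo $U_J(F_v)$, the map $\tau$ is left multiplication by the central element $t_\xi$ of $L_J(F_v)$. So $\varphi\mapsto\varphi\circ\tau$ is a bijection of $\cB_\lambda$ which multiplies norms by $\kappa$. By \eqref{loss}, it differs from $\Omega$ by an operator of norm at most $\theta\kappa$. Hence $\Omega$ is invertible on $\cB_\lambda$, multiplies norms by $\kappa$, and satisfies
\begin{equation}\label{lead}
|(\Omega^{-n}\varphi)(\tau^nx)-\varphi(x)|\le\theta\|\varphi\|\,|x|\qquad(\varphi\in\cB_\lambda,\ x\in\cX,\ n\ge0).
\end{equation}
In the same way, $c_{v,\mu}$ multiplies norms on $\cB_\lambda$ by $e^{d\lambda(\mu)}$ whenever $J\subset J(\mu)$.

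\begin{lemm}\label{cusp}
a) Let $x\in\cX^+$, and let $\cR(x)$ be the finite set of $J$-residues $R$ with $|x|_R>\theta\|x\|$. For $n$ large and all $h\in\cA_\lambda$,
$$\Big|\Omega^nh(x)-\sum_{R\in\cR(x)}h(\tau_R^nx)\Big|\le\theta\kappa^n\|h\|\,\|x\|.$$

b) Let $x\in\cX$. For $n$ large, the point $y=\tau^nx$ lies in $\cX^+$ and $|y|_R\le\theta|y|$ for all $R\ne R_0$. Consequently, for $h\in\cA_\lambda$ and $\varphi\in\cB_\lambda$,
$$|\Omega h(y)-h(\tau y)|\le\theta\kappa\|h\|\,|y|,\qquad|\Eis\varphi(y)-\varphi(y)|\le\theta\|\varphi\|\,|y|.$$
\end{lemm}
\begin{proof}
Let $R\ne R'$ be two $J$-residues. By (S2), the sequence $\kappa^{-n}|\tau_R^nx|_{R'}$ is non-increasing. We claim that it tends to $0$. Take $C\in R$ and $C'\in R'$, in relative position $w\notin W_J$. Lemma \ref{rankone} gives
$$H_{\tau_R^nx}(C')\le wH_x(C)+nd\,w\xi.$$
Since $\xi-w\xi$ has a positive coefficient outside $J$, we have $\lambda(w\xi)<\lambda(\xi)$. This proves the claim.

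It follows that the $R$-chains for $R\in\cR(x)$ are distinct when $n$ is large. By \eqref{loss}, any remaining chain ends at a point $y$ with $|y|_R\le\theta\kappa^n\|x\|$ for every $R$. This proves a).

In b), we have $H(\tau^nx)=H(x)+nd\xi\in\cT^\circ$ for $n$ large, so we may assume $x\in\cX^+$. Only finitely many $R$ have $|x|_R>\theta|x|$, and the claim applies to each of those different from $R_0$. The two estimates then follow from \eqref{loss} and from the definition of $\Eis$.
\end{proof}

Let $\cA_\lambda^{\rm ord}$ be the Banach space of sequences $\mathbf f=(f_n)_{n\ge0}$ in $\cA_\lambda$ such that $\Omega f_{n+1}=f_n$ and $\|\mathbf f\|=\sup_n\kappa^n\|f_n\|<\infty$. All the Hecke operators act on it.

\begin{theo}\label{ordinary}
The map $\iota:\varphi\mapsto(\Eis\Omega^{-n}\varphi)_{n\ge0}$ is an isometric isomorphism from $\cB_\lambda$ onto $\cA_\lambda^{\rm ord}$. It commutes with all the Hecke operators.
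\end{theo}
\begin{proof}
Equivariance and the bound $\|\iota\varphi\|\le\|\varphi\|$ are clear. By Lemma \ref{cusp}b and \eqref{lead}, for $x\in\cX$ and $n$ large,
$$|(\Eis\Omega^{-n}\varphi)(\tau^nx)-\varphi(x)|\le\theta\|\varphi\|\,|x|.$$
Also $\|\tau^nx\|=\kappa^n|x|$. Hence $\|\varphi\|\le\max(\|\iota\varphi\|,\theta\|\varphi\|)$, and $\iota$ is isometric.

Now let $\mathbf f\in\cA_\lambda^{\rm ord}$. We shall find $\varphi$ with $\|\mathbf f-\iota\varphi\|\le\theta\|\mathbf f\|$. As the image of $\iota$ is closed, iteration will then prove that $\iota$ is onto.

\smallskip
1) \emph{The leading term.} Let $x\in\cX$. For $n$ large, Lemma \ref{cusp}b gives
$$|f_n(\tau^nx)|\le\|\mathbf f\|\,|x|,\qquad|f_n(\tau^nx)-f_{n+1}(\tau^{n+1}x)|\le\theta\|\mathbf f\|\,|x|.$$
So the class of $f_n(\tau^nx)$ modulo the ball of radius $\theta\|\mathbf f\|\,|x|$ is eventually constant. Call it $\bar\varphi(x)$. The function $\bar\varphi$ is invariant under $P_J(F)$ by Lemma \ref{tau}a, and under $U_J(F_v)$ by Lemma \ref{tau}c.

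\smallskip
2) \emph{Invariance at the other places.} Let $v'\ne v$ and $u\in U_J(F_{v'})$. Write $u=\omega(a)$ for a $J$-word $\omega$ in $r$ variables. We view $a$ as a tuple of adeles away from $v$, with zero components outside $v'$. The action of $\omega$ on $x$ is a locally constant function of such tuples, because the $K'_{v''}$ are open and, at almost all places, the integral root elements fix $x$. By strong approximation, $F$ is dense in the adeles away from $v$. So there is $a'\in F^r$ such that $\gamma=\omega(a')\in U_J(F)$ satisfies
$$ux=\gamma\gamma_v^{-1}x,$$
where $\gamma_v\in U_J(F_v)$ is the $v$-component of $\gamma$. By 1), $\bar\varphi(ux)=\bar\varphi(x)$.

Now choose a representative of $\bar\varphi$ on each orbit of the group generated by $P_J(F)$ and all the $U_J(F_{v'})$. This gives $\varphi\in\cB_\lambda$ with $\|\varphi\|\le\|\mathbf f\|$ which lifts $\bar\varphi$.

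\smallskip
3) \emph{Comparison.} Fix $k\ge0$ and put $\psi=\Omega^{-k}\varphi$. Any $x\in\cX$ is of the form $\tau^kx'$. Applying \eqref{lead} at $x'$, we get for $n$ large
$$|\psi(x)-f_{n+k}(\tau^nx)|\le\theta\kappa^{-k}\|\mathbf f\|\,|x|.$$
Let $x\in\cX^+$. We apply Lemma \ref{cusp}a to $h=f_{n+k}$, and the last estimate to the finitely many points $\gamma x$ with $P_J(F)\gamma\in\cR(x)$. Modulo the ball of radius $\theta\kappa^{-k}\|\mathbf f\|\,\|x\|$, this yields
$$f_k(x)\equiv\sum_{P_J(F)\gamma\in\cR(x)}f_{n+k}(\tau^n\gamma x)\equiv\sum_{P_J(F)\gamma\in\cR(x)}\psi(\gamma x)\equiv\Eis\psi(x).$$
Thus $\kappa^k\|f_k-\Eis\Omega^{-k}\varphi\|\le\theta\|\mathbf f\|$ for all $k$, as required.
\end{proof}

\subsection{The Hecke algebra of the Levi subgroup}\label{levi}
By Lemma \ref{tau}d, the spherical Hecke algebra of $L_J(F_v)$ acts on $\cB_\lambda$. Let $(c^J_\mu)$ be its usual basis, indexed by the $J$-dominant $\mu\in Y$. Let $\cC_v$ be its completion for the norm
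$$\Big\|\sum b_\mu c^J_\mu\Big\|=\max_\mu|b_\mu|\,e^{d\lambda(\mu)}.$$
This is a Banach algebra, since the structure constants are integers and $\lambda$ vanishes on $Q_J^\vee$. It acts continuously on $\cB_\lambda$.

For $\mu\in Y^{++}$, let $a_{\mu\mu'}$ be the number of points of $\Gamma_\mu(o)$ in $U_J(F_v)t_{\mu'}o$. By (S2) it is finite, it is $1$ for $\mu'=\mu$, and it is $0$ unless $\mu'\le\mu$. By (R3), the series
$$\tilde c_\mu=\sum_{\mu'}a_{\mu\mu'}\,c^J_{\mu'}$$
converges in $\cC_v$. It acts on $\cB_\lambda$ as $c_{v,\mu}$.

\begin{prop}\label{dense}
The element $\tilde c_\xi$ is invertible in $\cC_v$. Together with the $\tilde c_\mu$, its inverse generates a dense subalgebra.
\end{prop}
\begin{proof}
A term of $\tilde c_\mu$ with $\mu-\mu'\notin Q_J^\vee$ has norm at most $\theta e^{d\lambda(\mu)}$. The other terms are finite in number. For $\mu=\xi$ the only other term is $c^J_\xi$, by (R2). As $c^J_\xi c^J_\mu=c^J_{\mu+\xi}$, we may write $\tilde c_\xi=c^J_\xi(1+z)$ with $\|z\|\le\theta$. So $\tilde c_\xi$ is invertible.

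Let $\mu$ be $J$-dominant, and choose $n$ with $\mu+n\xi\in Y^{++}$. Up to an error of norm at most $\theta\|c^J_\mu\|$, the product $\tilde c_{\mu+n\xi}\,\tilde c_\xi^{-n}$ is the sum of $c^J_\mu$ and an integral combination of the $c^J_{\mu'}$ with $\mu'<\mu$ and $\mu-\mu'\in Q_J^\vee$. There are finitely many such $\mu'$. By induction, the subalgebra contains an element within $\theta\|c^J_\mu\|$ of $c^J_\mu$. So its closure contains an element within $\theta\|h\|$ of any $h\in\cC_v$. Iterating, we see that the closure is $\cC_v$.
\end{proof}

\section{Slopes and eigenspaces}\label{s4}

We now show that a non-degenerate eigenform has exactly the growth predicted by its eigenvalues. This will allow us to apply Theorem \ref{ordinary} to it.

\subsection{Truncations}
For $\nu\in Y$ and $c\ge1$, put
$$\cX_{\le\nu}=\{x\in\cX\mid H_x(C)\le\nu\text{ for all }C\},\qquad D_c=\{\nu\in Y\mid\alpha_i(\nu)\ge c\text{ for all }i\}.$$
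By Lemma \ref{rankone}a, each $x\in\cX^+$ lies in $\cX_{\le\nu}$ for some $\nu\in Y^{++}$. By (S2), $x\in\cX_{\le\nu}$ implies $\Gamma_{v,\mu}(x)\subset\cX_{\le\nu+d_v\mu}$.

\begin{lemm}\label{reduction}
For each $c\ge1$ there are constants $c_1\ge1$ and $c_2$ with the following property. If $x\in\cX_{\le\nu}$ and $\nu\in D_{c_1}$, then $x\in\cX^+$. Moreover there are $\nu'\in D_c$ and a chamber $C$ such that $x\in\cX_{\le\nu'}$ and $\nu'-H_x(C)$ has height at most $c_2$.
\end{lemm}
\begin{proof}
Choose $C$ so that $\nu-H_x(C)$ has minimal height, and put $\eta=H_x(C)$. By Lemma \ref{rankone}b, $\alpha_i(\eta)\ge-b$ for all $i$.

Let $c'=c_1-1$. Consider the compact set of $\zeta\in V$ with $\eta\le_\R\zeta\le_\R\nu$ and $\alpha_i(\zeta)\ge c'$ for all $i$. It contains $\nu$. Take in it a point $\zeta$ with $\zeta-\eta$ of minimal height, and let $J=\{j\mid\alpha_j(\zeta)=c'\}$. The set $J$ is spherical by (R1). By minimality, $\zeta-\eta$ is supported on $J$. By (R2), $\zeta-\eta\le_\R(c'+b)\rho_J^\vee$.

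Define $\nu'$ by rounding up to integers the coefficients of $\zeta-\eta+2b\rho_J^\vee$ and adding $\eta$. The height of $\nu'-\eta$ is bounded in terms of $c'$. The difference $\nu'-\zeta$ is bounded independently of $c'$, so $\nu'\in D_c$ if $c_1$ is large enough. Since $\eta+b\rho_J^\vee$ is $J$-dominant, for $w\in W_J$ we have
$$w\eta=w(\eta+b\rho_J^\vee)-bw\rho_J^\vee\le_\R\eta+2b\rho_J^\vee\le_\R\nu',$$
and all the differences are supported on $J$. Therefore $\eta\in\conv(W_J\nu')$. It follows that $\eta\in\cT^\circ$ and that $w\eta\le\nu'$ for all $w\in W$. Lemma \ref{rankone}a gives $x\in\cX_{\le\nu'}$.
\end{proof}

Let $c_0$ be the constant $c_1$ obtained for $c=1$, and put $D=D_{c_0}$. Then $\cX_{\le\nu}\subset\cX^+$ for $\nu\in D$. For a function $f$ on $\cX^+$ and $\nu\in D$, let $M(\nu)$ be the supremum of $|f|$ on $\cX_{\le\nu}$. Fix $v\notin S$, and put $d=d_v$ and $e_i=c_0+2+d\alpha_i(\xi_i)$.

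\begin{lemm}\label{recursion}
Let $f$ be a function on $G(F)\backslash\cX^+$ such that $c_{v,\xi_i}f$ converges and equals $\chi_if$. If $\nu\in D$ and $\alpha_i(\nu)\ge e_i$, then $\nu-d\xi_i$ and $\nu-\alpha_i^\vee$ lie in $D$, and
$$M(\nu)\le\max\big(|\chi_i|\,M(\nu-d\xi_i),\ M(\nu-\alpha_i^\vee)\big).$$
\end{lemm}
\begin{proof}
The first assertion is clear. Put $I'=I\setminus\{i\}$ and $\nu'=\nu-d\xi_i$. Let $x\in\cX_{\le\nu}\setminus\cX_{\le\nu-\alpha_i^\vee}$. Then $\nu-H_x(C)\in Q^\vee_{I'}$ for some chamber $C$, hence for all chambers of some $I'$-residue $R$. Translating $x$ by $G(F)$, we may assume $R=P_{I'}(F)$. Choose $x'$ with $\tau_{v,\xi_i}x'=x$.

For $C\in R$, Lemma \ref{tau}a gives $H_{x'}(C)=H_x(C)-d\xi_i$. So $H_{x'}(C)=\nu'-\beta$, with $\beta\ge0$ supported on $I'$.

For $C'\notin R$, choose $C\in R$ such that the position $w\ne1$ of $C'$ relative to $C$ is minimal in $wW_{I'}$. Then $w\beta\ge0$, and every reduced expression of $w$ ends with $s_i$. As $\nu'$ is strictly dominant,
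$$H_{x'}(C')\le w(\nu'-\beta)\le w\nu'\le s_i\nu'\le\nu'-\alpha_i^\vee.$$
Thus $x'\in\cX_{\le\nu'}$.

Let $y\in\Gamma_{v,\xi_i}(x')$ with $y\ne x$. We have $H_y\le\nu-\alpha_i^\vee$ on $R$ by Lemma \ref{tau}a and b, and outside $R$ by the last display and (S2). So $y\in\cX_{\le\nu-\alpha_i^\vee}$. The lemma now follows from the equation
$$f(x)=\chi_if(x')-\sum_{y\ne x}f(y).\qedhere$$
\end{proof}

\begin{defi}
A weight $\lambda\in\cP$ is a \emph{slope} of $\chi_v$ if $|\chi_v(\mu)|\le e^{d\lambda(\mu)}$ for all $\mu\in Y^{++}$, with equality when $\mu$ is fixed by $W$ and when $\mu=\xi_i$ with $i\notin J(\lambda)$.
\end{defi}

There is at most one slope. Indeed, two slopes $\lambda,\lambda'$ agree on the $W$-fixed vectors, so $\lambda'-\lambda=\sum u_i\alpha_i$. Evaluating at $\xi_i$ gives $u_i\ge0$ for $i\notin J=J(\lambda)$. For $j\in J$ we then get $\sum_{i\in J}u_i\alpha_i(\alpha_j^\vee)\ge\lambda'(\alpha_j^\vee)\ge0$, so $u_j\ge0$ by (R2). Thus $\lambda\le_\R\lambda'$, and symmetry gives equality.

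\begin{prop}\label{growth}
Let $f\in\cA[\chi]$ be non-zero, and suppose $\chi_v(\mu)\ne0$ for some $\mu\in Y^{++}\cap\cT^\circ$. Then $\chi_v$ has a slope $\lambda$, and $f\in\cA_\lambda$.
\end{prop}
\begin{proof}
Put $\chi_i=\chi_v(\xi_i)$. As $f$ is an automorphic form, there are a constant $A$ and $\lambda_1\in\cP$ with
$$M(\nu)\le Ae^{\lambda_1(\nu)}\quad(\nu\in D),\qquad|\chi_i|\le e^{d\lambda_1(\xi_i)}\quad(i\in I).$$
These inequalities persist if we add to $\lambda_1$ a small positive multiple of $\rho_{J(\lambda_1)}$. So we may assume $\lambda_1$ strictly dominant. Let $\Sigma$ be the closed set of dominant $\lambda\le_\R\lambda_1$ with $|\chi_i|\le e^{d\lambda(\xi_i)}$ for all $i$. It contains $\lambda_1$, and it is contained in $\cP$ by (R1).

\smallskip
1) \emph{We have $f\in\cA_\lambda$ for every $\lambda\in\Sigma$.} Write $\lambda_1-\lambda=\sum_{i\in I_1}u_i\alpha_i$ with all $u_i>0$. On the set of $\nu\in D$ with $\alpha_i(\nu)<e_i$ for all $i\in I_1$, the form $\lambda_1-\lambda$ is bounded. There we have $M(\nu)\le A'e^{\lambda(\nu)}$ for some $A'$. Choose $\vartheta<1$ larger than the numbers $e^{-du_i\alpha_i(\xi_i)}$ and $e^{-\lambda_1(\alpha_i^\vee)}$ for $i\in I_1$. At any other $\nu\in D$, Lemma \ref{recursion} applies with some $i\in I_1$. By induction on $N$ it gives
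$$M(\nu)\le\max\big(A'e^{\lambda(\nu)},\ \vartheta^NAe^{\lambda_1(\nu)}\big)\qquad(\nu\in D,\ N\ge0).$$
So $M(\nu)\le A'e^{\lambda(\nu)}$ on all of $D$. Apply Lemma \ref{reduction} with $c=c_0$. It gives $c_1$ and $A''$ such that $|f(y)|\le A''\|y\|_\lambda$ whenever $y\in\cX_{\le\nu}$ with $\nu\in D_{c_1}$.

Since $J(\mu)$ is spherical, we can choose first $k$ and then $n$ so that $\nu_1=nd\mu+2k\rho^\vee_{J(\mu)}$ lies in $D_{c_1}$. Let $x\in\cX^+$, say $x\in\cX_{\le\nu_0}$ with $\nu_0$ dominant. The value $c_{v,\mu}^nf(x)$ involves only points $y\in\cX_{\le\nu_0+\nu_1}$, and these satisfy $\|y\|_\lambda\le e^{nd\lambda(\mu)}\|x\|_\lambda$. Hence
$$|f(x)|\le|\chi_v(\mu)|^{-n}A''e^{nd\lambda(\mu)}\|x\|_\lambda.$$
As $n$ does not depend on $x$, we get $f\in\cA_\lambda$.

\smallskip
2) \emph{The set $\Sigma$ is compact.} By 1), each $\lambda\in\Sigma$ satisfies $e^{d\lambda(\nu_1)}\ge e^{nd^2\lambda(\mu)}\ge|\chi_v(\mu)|^{nd}>0$. So $(\lambda_1-\lambda)(\nu_1)$ is bounded above on $\Sigma$. Since $\nu_1$ is strictly dominant, the coefficients of $\lambda_1-\lambda$ are bounded.

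\smallskip
3) Take $\lambda\in\Sigma$ with $\lambda_1-\lambda$ of maximal height. If $i\notin J(\lambda)$ and $|\chi_i|<e^{d\lambda(\xi_i)}$, then $\lambda-\delta\alpha_i\in\Sigma$ for small $\delta>0$, which is impossible. The inequalities in the definition of a slope hold because $f\in\cA_\lambda$. For $z\in Y$ fixed by $W$, the operators $c_{v,z}$ and $c_{v,-z}$ are inverse to each other, which forces equality at $z$. So $\lambda$ is a slope.
\end{proof}

\begin{theo}\label{eigen}
Let $G$, the level and the field $E$ be arbitrary.

a) Let $\chi$ be non-degenerate, with $\cA[\chi]\ne0$. Then all the $\chi_v$ have the same slope $\lambda\in\cP$, and $\Eis$ is an isomorphism from the $\chi$-eigenspace $\cB_\lambda[\chi]$ onto $\cA[\chi]$.

b) At each $v\notin S$, the spherical Hecke algebra of $L_{J(\lambda)}(F_v)$ acts on $\cB_\lambda[\chi]$ by a character. It is the restriction of the unique continuous character of $\cC_v$ that sends each $\tilde c_\mu$ to $\chi_v(\mu)$.

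c) Conversely, let $\lambda\in\cP$, and let $\varphi\in\cB_\lambda$ be a non-zero eigenvector of all the $c_{v,\mu}$. Then $\Eis\varphi$ is a non-zero, non-degenerate eigenform, with slope $\lambda$ at every $v\notin S$.
\end{theo}
\begin{proof}
We start with c). By \ref{chains}, the eigenvalues of $\varphi$ have slope $\lambda$ at every $v\notin S$, and the eigenvalue of $c_{v,\xi}$ is not zero. If $\Omega\varphi=a\varphi$, then $\iota\varphi=(a^{-n}\Eis\varphi)_n$. So $\Eis\varphi\ne0$ by Theorem \ref{ordinary}.

For a), choose $v$ as in Proposition \ref{growth}, and let $\lambda$ be the slope of $\chi_v$. As the slope is unique, $\cA[\chi]\subset\cA_\lambda$. The eigenvalue $a$ of $\Omega$ has absolute value $\kappa$. So $f\mapsto(a^{-n}f)_n$ identifies $\cA[\chi]$ with the $\chi$-eigenspace of $\cA_\lambda^{\rm ord}$. Theorem \ref{ordinary} identifies the latter with $\cB_\lambda[\chi]$, and the resulting map is $\Eis$. By c), $\lambda$ is the slope at all places.

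Part b) follows from Proposition \ref{dense}, applied at each $v\notin S$.
\end{proof}

On the Levi subgroup the growth condition is automatic.

\begin{lemm}\label{bounded}
Let $\lambda\in\cP$ and $J=J(\lambda)$. Let $\varphi$ be a function on $L_J(F)\backslash L_J(\A)$, invariant on the right under a compact open subgroup containing $L_J(\cO_v)$. Suppose that $\varphi$ is an eigenfunction of each $c^J_\mu$ at $v$, with an eigenvalue of absolute value at most $e^{d\lambda(\mu)}$. Then $\varphi$ is bounded by a multiple of $e^{\lambda\circ H}$. For given level and eigenvalues, these functions form a space of finite dimension.
\end{lemm}
\begin{proof}
We use the notation of this section for the group $L_J$. Each $L_J(F)\backslash\cX_{\le\nu}$ is finite by reduction theory \cite{Ha74}, so $m(\nu)=M(\nu)e^{-\lambda(\nu)}$ is finite. If $z\in Y$ is fixed by $W_J$, then $c^J_z$ is a central translation, with eigenvalue of absolute value $e^{d\lambda(z)}$. Hence $m(\nu+dz)=m(\nu)$.

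For $\alpha_j(\nu)\ge e_j$, Lemma \ref{recursion} gives $m(\nu)\le\max(m(\nu-d\xi_j),m(\nu-\alpha_j^\vee))$. Both moves decrease the positive integer $2\rho_J(\nu)$. So $m$ is bounded by its supremum on the set of $\nu\in D$ with all $\alpha_j(\nu)<e_j$. This set is finite modulo the translations $dz$. Every $x$ lies in some $\cX_{\le\nu}$ with $\nu\in D$, and then $\lambda(\nu)=\lambda(H(x))$. This proves the bound. It also shows that $\varphi$ is determined by finitely many of its values.
\end{proof}

\section{Langlands correspondence}\label{s5}

We now take for $E$ a finite extension of $\Q_\ell$, with $\ell\ne p$, and we enlarge it when necessary. We fix a root of $q$ in $E$ so that the numbers $q^{\rho(\nu)}$ and $q^{\rho_J(\nu)}$ make sense. They are units.

\subsection{Positive parameters}\label{parameters}
The dual group $G^\vee$ is obtained by exchanging roots and coroots. Its torus is $T^\vee(\Ql)=\operatorname{Hom}(Y,\Ql^\times)$. For $J$ spherical, it contains the dual group $L_J^\vee$ of $L_J$.

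Let $s\in T^\vee(\Ql)$ satisfy $|s(\nu)|=e^{d_v\lambda(\nu)}$ for all $\nu$, with $\lambda\in V^*$. If $\lambda\in W\cP$, then all the series
$$\cS(c_\mu)(s)=\sum_\nu q_v^{\rho(\nu)}n_\mu(\nu)s(\nu)$$
converge, by (R3) and $W$-invariance. Conversely, suppose that this series converges for one strictly dominant $\mu$. The coefficients indexed by $W\mu$ are units, so $\lambda(w\mu)\to-\infty$. Taking $w$ where the maximum is reached, we see that $w^{-1}\lambda\in\cP$. This is the reason for the following definition.

Let $W_F$ be the Weil group of $F$. A \emph{positive parameter of slope} $\lambda\in\cP$ is a continuous semisimple homomorphism
$$\sigma:W_F\to L^\vee_{J(\lambda)}(\Ql)\subset G^\vee(\Ql)$$
with the following properties. It is defined over a finite extension of $\Q_\ell$ and unramified outside $S$. For $v\notin S$, the semisimple part of $\sigma(\Fr_v)$ is conjugate in $L^\vee_{J(\lambda)}$ to some $s_v\in T^\vee$ with $|s_v(\nu)|=e^{d_v\lambda(\nu)}$. Two parameters are \emph{equivalent} if they have the same slope and are conjugate under $L^\vee_{J(\lambda)}(\Ql)$.

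An eigenform of $G$ \emph{corresponds} to $\sigma$ if
$$\chi_v(\mu)=\cS(c_\mu)(s_v)\qquad\text{for all }v\notin S\text{ and }\mu\in Y^{++}.$$
We use the same word for eigenfunctions on $L_J(F)\backslash L_J(\A)$ which are invariant under a compact open subgroup and unramified outside $S$. For $L_J$ we normalize the Satake transform with $\rho$. This differs from the usual normalization by an unramified character of $L_J$.

\begin{theo}\label{langlands}
a) Every non-zero, non-degenerate eigenform of $G$ corresponds to a positive parameter.

b) Let $\sigma$ be a positive parameter of slope $\lambda$, and $J=J(\lambda)$. It corresponds to a non-zero eigenform of $G$, for some level, if and only if it corresponds to a non-zero eigenfunction of $L_J$. For $S=\emptyset$, the two eigenspaces are isomorphic and of finite dimension.

c) Suppose that $L_J$ is a product of general linear groups and a split torus for every spherical $J$. Then the correspondence is a bijection between
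\begin{itemize}
\item the non-degenerate systems $(\chi_v)_{v\notin S}$ of eigenvalues of non-zero eigenforms of $G$, of all levels at $S$, and
\item the equivalence classes of positive parameters unramified outside $S$.
\end{itemize}
If $S=\emptyset$ and $\sigma$ is irreducible in $L_J^\vee$, the corresponding eigenform is unique up to a scalar.
\end{theo}

The proof is given in \ref{proof}, after two preparations.

\subsection{The reductive case}\label{reductive}
We use the following two theorems.

\emph{V. Lafforgue} \cite[Th\'eor\`eme 0.1]{L18}. Let $M$ be a split reductive group. Consider a non-zero cuspidal $\Ql$-valued function on $M(F)\backslash M(\A)$, invariant under a compact open subgroup and under a cocompact lattice of the central idele class group. Suppose that it is unramified and a Hecke eigenfunction outside $S$. Then its Satake classes are the Frobenius classes of a continuous semisimple homomorphism $\operatorname{Gal}(\overline F/F)\to M^\vee(\Ql)$, unramified outside $S$ and defined over a finite extension of $\Q_\ell$.

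\emph{Drinfeld and L. Lafforgue} \cite{D80,L02}. For $M=GL_n$, this gives a bijection between cuspidal representations with central character of finite order and irreducible Galois representations with determinant of finite order. It preserves the set of ramified places.

Both have standard non-cuspidal forms, which we recall; see \cite{MW} for the facts on constant terms and Eisenstein series.

\smallskip
1) \emph{Any non-zero eigenfunction $\varphi$ of $L=L_J$ corresponds to a continuous semisimple homomorphism $W_F\to L^\vee(\Ql)$.} Take a minimal standard parabolic subgroup along which the constant term of $\varphi$ is not zero, and let $M$ be its Levi subgroup. After a translation at $S$, the constant term restricts to a non-zero cuspidal function on $M$. At $v\notin S$, the spherical Hecke algebra of $M$ is finite over that of $L$. So this function is finite under the centre of $M(F_v)$, hence under the centre of $M(\A)$. Cuspidal functions of a given level are supported in a fixed set which is compact modulo the centre \cite{Ha74}. So the Hecke operators of $M$ and the centre generate from our function a space of finite dimension. Choose a common eigenvector in it. An unramified twist makes this eigenvector invariant under a cocompact central lattice. We apply V. Lafforgue's theorem, undo the twist, and compose with $M^\vee\subset L^\vee$.

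\smallskip
2) \emph{If $L$ is a product of general linear groups and a split torus, every such homomorphism $\sigma$ corresponds to a non-zero eigenfunction.} An irreducible representation of $W_F$ is an unramified twist of a Galois representation with determinant of finite order. So the irreducible constituents of $\sigma$ give a cusp form on a Levi subgroup of $L$. Identify $\Ql$ with $\mathbb C$ as a field, and take the leading Laurent coefficient of the associated Eisenstein series along a generic line. This is a non-zero eigenfunction with the required eigenvalues. If $E$ contains these eigenvalues, a suitable $E$-linear form $\Ql\to E$ turns it into a non-zero eigenfunction with values in $E$.

If $\sigma$ is irreducible, the argument of 1) and Chebotarev's theorem show that any corresponding eigenfunction is cuspidal. In level one it is then unique up to a scalar, by multiplicity one \cite{Sh74}.

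\begin{lemm}\label{levels}
Let $J$ be spherical and let $K_L$ be an open subgroup of $L_J(\cO_v)$. There is an open subgroup $K'_v\subset K_v$ such that the projection of $K'_v\cap P_J(F_v)$ to $L_J(F_v)$ lies in $K_L$.
\end{lemm}
\begin{proof}
For a dominant $\eta\in X$, let $N$ be the standard $\cO_v$-form of the integrable module of highest weight $\eta$. The group $G(F_v)$ acts on $N\otimes F_v$, and each root subgroup acts polynomially on each vector. The group $K_v$ preserves $N$, by its description in \cite[3.4]{GR14} and \cite{R16}. Let $N^J$ be the sum of the weight spaces whose weight differs from $\eta$ by a combination of the $\alpha_j$, $j\in J$. It has finite rank, is fixed by $U_J$ and is stable under $L_J(\cO_v)$. Put
$$K(\eta,n)=\{k\in K_v\mid(k-1)N^J\subset\varpi^nN\}.$$
This is an open subgroup, by Lemma \ref{open} and the polynomiality just recalled. If $um\in K(\eta,n)$ with $u\in U_J$ and $m\in L_J$, then $m\in L_J(\cO_v)$ by Lemma \ref{tau}d, and $m$ acts trivially on $N^J/\varpi^nN^J$.

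The modules $N^J$ together are faithful for $L_J(F_v)$. Indeed their common kernel is a normal subgroup containing no root subgroup, so it is central; and it meets $T$ trivially, because the dominant weights generate $X$. As $L_J(\cO_v)$ is compact, a finite intersection of the groups $K(\eta,n)$ has the required property.
\end{proof}

\subsection{Proof of Theorem \ref{langlands}}\label{proof}
Fix $\lambda\in\cP$ and $J=J(\lambda)$, and let $v\notin S$. By the classical Satake isomorphism, a character $\chi^J_v$ of the Hecke algebra of $L_J(F_v)$ is evaluation at some $s_v\in T^\vee(\Ql)$. We claim that $\chi_v^J$ extends continuously to $\cC_v$ if, and only if, $|s_v(\nu)|=e^{d_v\lambda(\nu)}$ for all $\nu$.

This condition is clearly sufficient. Conversely, a continuous character satisfies $|\chi^J_v(c^J_\mu)|\le e^{d_v\lambda(\mu)}$ for all $\mu$. The $k$-th elementary symmetric function of the $e^{w\nu}$, $w\in W_J$, is a combination of Satake transforms of elements $c^J_\mu$ with $\lambda(\mu)=k\lambda(\nu)$. The coefficients are integers of $E$. Hence $|s_v(\nu)|\le e^{d_v\lambda(\nu)}$, and replacing $\nu$ by $-\nu$ gives equality.

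Let $n^J_{\mu'}(\nu)$ be the numbers of (S2) for $L_J$. By the definition of the $a_{\mu\mu'}$, we have $n_\mu(\nu)=\sum_{\mu'}a_{\mu\mu'}n^J_{\mu'}(\nu)$. So, for such an $s_v$,
\begin{equation}\label{trans}
\chi^J_v(\tilde c_\mu)=\cS(c_\mu)(s_v).
\end{equation}

\emph{Proof of a).} Let $f$ be the eigenform and $\lambda$ its slope. By Theorem \ref{eigen}, $f=\Eis\varphi$, where $\varphi\in\cB_\lambda$ is an eigenvector of the Hecke algebras of $L_J$ with continuous characters $\chi_v^J$. By the Iwasawa decomposition, the function $m\mapsto\varphi(mk)$ is non-zero for some $k\in\prod_{v\in S}K_v$. It is an eigenfunction on $L_J(F)\backslash L_J(\A)$, and it is invariant under a compact open subgroup because the $K'_v$ are open. By \ref{reductive}.1 it corresponds to a homomorphism $\sigma:W_F\to L_J^\vee(\Ql)$. By the claim, $\sigma$ is positive of slope $\lambda$. By \eqref{trans}, $f$ corresponds to $\sigma$.

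\smallskip
\emph{Proof of b).} Suppose that $f\ne0$ corresponds to $\sigma$. By (S2) and Lemma \ref{tau}b, the leading term of $\cS(c_\mu)(s_v)$ dominates all the others when $J\subset J(\mu)$. So the eigenvalues of $f$ are non-degenerate and have slope $\lambda$. The proof of a) gives a non-zero eigenfunction of $L_J$. Its eigenvalues are those defined by the $s_v$, by \eqref{trans} and Theorem \ref{eigen}b.

Conversely, let $\varphi_L\ne0$ be an eigenfunction of $L_J$ corresponding to $\sigma$. By Lemma \ref{levels}, there is a level $K'$ such that $\varphi_L$ is invariant under the projection of $K'\cap P_J(\A)$. Define $\varphi(umK')=\varphi_L(m)$ for $u\in U_J(\A)$ and $m\in L_J(\A)$, and extend it by zero to $\cX$. By Lemma \ref{bounded}, $\varphi\in\cB_\lambda$. By \eqref{trans} and Theorem \ref{eigen}c, $\Eis\varphi$ is a non-zero eigenform corresponding to $\sigma$.

For $S=\emptyset$, the description of $\cB_\lambda$ in \ref{eis}, together with Lemma \ref{bounded} and Theorem \ref{eigen}b, identifies $\cB_\lambda[\chi]$ with the whole eigenspace of $L_J$. It has finite dimension by Lemma \ref{bounded}, and is isomorphic to $\cA[\chi]$ by Theorem \ref{eigen}a.

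\smallskip
\emph{Proof of c).} By a), every system of eigenvalues comes from a parameter. By b) and \ref{reductive}.2, every parameter occurs. A system $\chi$ determines its slope $\lambda$. It then determines the classes of the $s_v$ in $L_J^\vee$, by \eqref{trans} and Proposition \ref{dense}. So it determines $\sigma$ up to equivalence, by Chebotarev's theorem. The last assertion follows from b) and \ref{reductive}.2.\qed

\begin{remas}
1) The loop group of $GL_n$, with its central extension and loop rotation, satisfies the hypothesis of c). Its maximal standard Levi subgroups are permuted cyclically by an automorphism of the root datum, and one of them is $GL_n\times\mathbb G_m^2$.

2) Let $(a_{ij})$ be any generalized Cartan matrix whose connected subdiagrams of finite type are of type $A$. This includes all matrices of rank two and infinite type, and the hyperbolic matrix of Feingold and Frenkel. Take $Y$ with basis $(\alpha_i^\vee,\omega_i)_{i\in I}$, where $\alpha_j(\alpha_i^\vee)=a_{ij}$ and $\alpha_j(\omega_i)=\delta_{ij}$. For a component of a spherical $J$ with an end node $j$, the coroots of the component and $\omega_j$ span the cocharacter lattice of a general linear group. The remaining basis vectors can be corrected by these lattices so as to be killed by $\Phi_J$. Hence c) applies to this root datum.

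3) For every $G$, a positive parameter of strictly dominant slope takes its values in $T^\vee$. By b) and class field theory it is automorphic, with multiplicity one when $S=\emptyset$.

4) Let $\mu\in Y^{++}$, and consider the element of $\cH_v$ whose Satake transform is the character of the integrable $G^\vee$-module of highest weight $\mu$. Its coordinates in the basis $(c_{\mu'})$ are integers of $E$, by (S2) and (S4). So it acts on an eigenform corresponding to $\sigma$ by the trace of $\sigma(\Fr_v)$ on that module, which is a convergent series. This is the familiar form of the reciprocity law.
\end{remas}

\end{document}
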